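\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem*{method}{Methodology}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Optimal mediation in the Crawford--Sobel model\\ beyond the uniform prior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies how a neutral mediator should pass information from a biased expert to a decision maker in the quadratic Crawford--Sobel model. The answer has been known since 2009 for the uniform prior. We solve the problem exactly, for every bias, for a nonparametric class of densities that rise in the direction of the bias. The class contains all increasing power, exponential and linear densities. Low types obtain their ideal actions, middle types are pooled, and each high type is either revealed or disguised as a low type, in negative assortative order. For a class of falling densities we solve the problem to first order in the bias. Three findings separate these priors from the uniform one. First, if the density rises strictly, the optimal rule is unique and uses a continuum of actions. Second, for smooth positive densities that rise strictly or fall, the gain over direct talk is of first order in the bias. Third, under a strictly rising density, no unmediated conversation of any length attains the optimum.
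\end{abstract}

\newpage
\section{Introduction}

\subsection{Motivation}

An expert whose interests differ from those of a decision maker cannot credibly tell her everything he knows \citep{CS}. A mediator can help by hearing the expert in private and making a noisy, nonbinding recommendation. \citet{GHPS} found the best way to do this when losses are quadratic and the state is uniformly distributed. Their solution is the benchmark for work on intermediaries, noise and conversation in this model.

In applications, however, the expert's bias usually points toward the more likely states or away from them.

\begin{example}[Budget requests]
A division reports its funding needs through a staff office. It would like somewhat more than it needs, and large needs are more common than small ones. The density rises in the direction of the bias.
\end{example}

\begin{example}[Damage claims]
A claimant describes a loss to a mediator, who proposes an award to an adjudicator. The claimant would like somewhat more than the loss, and small losses are the most common. The density falls in the direction of the bias.
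\end{example}

The argument for the uniform prior does not cover such cases. It rests on one aggregate identity, which determines the loss only when the inverse hazard rate is affine. To our knowledge, no informative optimal rule has been identified for any continuous prior outside that family. The difficulty is that the mediator chooses a lottery for each of a continuum of types, subject to both truth-telling and obedience, and has no transfers with which to separate the two constraints.

\subsection{Results}

Theorem~\ref{thm:rising} solves the problem for \emph{rising} priors and every bias $b>0$. If $b$ is at least the prior mean, nothing can be communicated. Otherwise there are three regions. A low type $x$ obtains his ideal action $x+b$ with certainty, and a middle interval is pooled. A high type is revealed exactly with some probability. With the remaining probability he is assigned the ideal action of a low type, which makes that recommendation credible. Higher types are paired with lower partners, according to an explicit differential equation. When the density is strictly increasing, this is the only optimal rule.

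Theorem~\ref{thm:falling} treats \emph{falling} priors. Here the noise goes the other way: each type is either revealed or sent to one action near the top. The least attainable loss is $2b\,\E[\theta(1-\theta)]+O(b^{3/2})$. This result is sharp to first order only.

Three familiar features of the uniform model turn out to be special. Under the uniform prior, finitely many actions suffice, the gain over direct talk is $o(b)$, and a short conversation replaces the mediator when $b$ is small. The first feature fails under every strictly rising prior (Theorem~\ref{thm:rising}). The second fails under smooth tilts in either direction (Proposition~\ref{prop:talk}). The third fails under every strictly rising prior, even if the conversation is infinite (Proposition~\ref{prop:conv}).

\subsection{Related literature}

Our method adapts that of \citet{WWX}, who study auctions followed by noncontractible efforts. They apply the envelope theorem, rewrite the seller's payoff as an average over the posteriors that a mediator induces, and sign the posterior covariance between the type and its inverse hazard rate. Pointwise optimization then gives a bound, which they attain with full disclosure of the winner's type. Without transfers, full disclosure is infeasible, so the question becomes where the covariance should be placed. We answer it by replacing the inverse hazard rate with a weight that is constructed together with the rule.

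The closest result is that of \citet{GHPS}. For the uniform prior and $b<1/2$, they show that the least loss is $b(1-b)/3$, and that a rule is optimal exactly when the lowest type obtains his ideal action. Their proof also combines the envelope theorem with obedience, and it is the case of our Lemma~\ref{lem:bound} with affine multipliers. The same loss is attained by a noisy channel \citep{BBK}, by a suitably biased intermediary \citep{Iv10}, and, for $b<1/8$, by the conversation of \citet{KM}. For other priors, \citet{Iv14} gives conditions under which some mediation is beneficial, and \citet{Dilme} studies direct talk with a small bias. \citet{MS05} consider two states. \citet{Sal} develops duality for mediation with finitely many types, and \citet{CD} treat state-independent preferences. \citet{DM} ask when informative mediation is possible in games such as oligopoly with private information.

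Two further ideas come from neighboring fields. Multipliers on the envelope condition are standard in delegation \citep{KoMy,AB}, where there is no obedience constraint. Multipliers on obedience, pairwise pooling and negative assortative matching appear in persuasion \citep{RS,KCW}, where there is no truth-telling constraint. Here the two multipliers must be found jointly.

Section~\ref{sec:model} presents the model, and Section~\ref{sec:opt} derives and compares the optimal rules. Section~\ref{sec:imp} considers implementation, Section~\ref{sec:ext} gives extensions and limitations, and Section~\ref{sec:con} concludes. Proofs are in the appendices.

\section{The model}\label{sec:model}

A sender (he) privately observes a state $\theta\in[0,1]$. The state has distribution $F$, mean $\mu$, and a density $f$ that is continuous on $[0,1]$ and positive on $(0,1)$. A receiver (she) chooses an action $a$. Her loss is $(a-\theta)^2$ and his is $(a-\theta-b)^2$, where $b>0$. There are no transfers.

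\subsection{Priors: two directions of tilt}

Write $\varphi=f'/f$, and let $h=(1-F)/f$ be the inverse hazard rate.

\paragraph{Rising.} The prior is \emph{rising} if $f$ is positive and $C^2$ on $(0,1]$, and $\varphi$ is nonnegative, nonincreasing and convex there. It is \emph{strictly rising} if $f$ is also strictly increasing. Examples are densities proportional to $\theta^{r}$, $e^{r\theta}$ or $r+\theta$ with $r\ge0$, and truncated normal densities with mode at least $1$. The class is closed under products and positive powers.

\paragraph{Falling.} The prior is \emph{falling} if $f$ is positive and $C^2$ on $[0,1]$, and $(1-\theta)\varphi(\theta)$ is nondecreasing. This function vanishes at $1$, so $f$ is nonincreasing. Examples are the smooth positive decreasing densities that are log-convex or linear, including the truncated exponential.

The uniform prior belongs to both classes.

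\subsection{Mediated communication}

The sender communicates privately with a mediator, who then sends a message to the receiver. The mediator commits to a procedure, but cannot verify the state or compel an action. By the revelation principle \citep{My82,Forges}, we may suppose that the sender reports the state and the mediator recommends an action. Optimal actions are posterior means, so recommendations lie in $[0,1]$.

\section{Optimal Mechanism}\label{sec:opt}

\subsection{Direct rules and feasibility}

A \emph{rule} is a Markov kernel $\pi(da\mid\theta)$ from $[0,1]$ to $[0,1]$. Let
\[
y(\theta)=\int a\,\pi(da\mid\theta),\qquad L(\theta)=\int(a-\theta-b)^2\,\pi(da\mid\theta).
\]

\begin{definition}
A rule is \textbf{feasible} if it is \emph{truthful}, meaning that $L(\theta)\le\int(a-\theta-b)^2\pi(da\mid\theta')$ for all $\theta,\theta'$, and \emph{obedient}, meaning that $\E[\theta\mid a]=a$ almost surely.
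\end{definition}

The receiver's expected loss is $\cL(\pi)=\E(a-\theta)^2$. By obedience, the sender's is $\E L(\theta)=\cL(\pi)+b^2$, so the two parties rank feasible rules in the same way. Let $\cL^*$ be the infimum of $\cL$ over feasible rules. A feasible rule is \emph{optimal} if it attains $\cL^*$.

Type $\theta$ who reports $\theta'$ loses $L(\theta')+2(\theta'-\theta)(y(\theta')-\theta'-b)+(\theta'-\theta)^2$. The usual envelope argument \citep{MiSe} therefore shows that a rule is truthful if and only if $y$ is nondecreasing and
\begin{equation}\label{env}
L(\theta)=L(0)-2\int_0^\theta\big(y(s)-s-b\big)\,ds\qquad\text{for all }\theta.
\end{equation}

We follow the two-step plan of \citet{WWX}.

\begin{method}
Step 1 expresses the loss of any feasible rule as the mean of a virtual loss, and minimizes the latter type by type. Step 2 exhibits a feasible rule that selects these minimizers.
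\end{method}

A pair $(\Lambda,\gamma)$ is \emph{admissible} if $\Lambda$ is absolutely continuous on $[0,1]$ with $\Lambda(0)\ge0=\Lambda(1)$, and $\gamma$ is a bounded Borel function. Put $k=\Lambda/f$ and $w=1+\Lambda'/f$, and define the \emph{virtual loss}
\begin{equation}\label{virt}
\ell(\theta,a)=w(\theta)(a-\theta-b)^2-2k(\theta)(a-\theta-b)+2\gamma(a)(a-\theta).
\end{equation}

\begin{lemma}\label{lem:bound}
For every admissible pair and every feasible rule,
\begin{equation}\label{ident}
\cL(\pi)+b^2=\E\,\ell(\theta,a)+\Lambda(0)L(0).
\end{equation}
Hence a feasible rule is optimal if $L(0)=0$ and, almost surely, $a$ minimizes $\ell(\theta,\cdot)$. In that case every optimal rule minimizes $\ell(\theta,\cdot)$ almost surely.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:bound}.
\end{proof}

The choice $\Lambda=1-F$, $\gamma=0$ gives
\begin{equation}\label{cov}
\cL(\pi)=2b\mu-b^2+L(0)+2\,\E\big[\Cov(h(\theta),\theta\mid a)\big].
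\end{equation}
If $h$ is affine, the last term is a multiple of $\cL(\pi)$, and it does not matter which types are pooled. For other priors it does matter, and a different weight is needed.

\subsection{Rising priors}

We first construct the pairing of high types $t$ with low types $x(t)$.

\begin{lemma}\label{lem:match}
For any prior and any $b<\mu$, there are cutoffs $0<\alpha<\beta<1$ with
\begin{equation}\label{pool}
\E[\theta\mid\alpha\le\theta\le\beta]=\alpha+b,
\end{equation}
and continuous functions $x$ and $M>0$ on $[\beta,1]$, of class $C^1$ on $[\beta,1)$, such that
\begin{equation}\label{ode}
\begin{gathered}
\frac{d}{dt}F(x(t))=-\nu(t)f(t),\qquad M'=2+2\nu,\qquad\text{where }\ \nu=\frac MD,\ \ D=t-x+b,\\
x(\beta)=\alpha,\qquad M(\beta)=\frac{(\beta-\alpha)^2-b^2}{b},\qquad x(1)=0 .
\end{gathered}
\end{equation}
Moreover, $x$ is strictly decreasing, $t-b\nu(t)$ is increasing, and
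\begin{equation}\label{prob}
p(t)=\frac{b\,\nu(t)}{t-x(t)-b}\in(0,1)\qquad\text{for }t\in(\beta,1].
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:match}.
\end{proof}

The first equation in \eqref{ode} will give obedience, and the second will give truth-telling. The next lemma completes \textbf{Step 1} and is the core of the paper.

\begin{lemma}\label{lem:mult}
Let the prior be rising and $b<\mu$. There is an admissible pair for which $\ell(\theta,\cdot)$ is minimized over $[0,1]$
\begin{enumerate}
\item[(i)] at $\theta+b$, if $0<\theta<\alpha$;
\item[(ii)] at $\alpha+b$, if $\alpha<\theta<\beta$;
\item[(iii)] at both $x(\theta)+b$ and $\theta$, if $\beta<\theta<1$.
\end{enumerate}
If the prior is strictly rising, there are no other minimizers.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:mult}.
\end{proof}

For \textbf{Step 2}, we assign each type to these minimizers.

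\begin{theorem}[Rising priors]\label{thm:rising}
Let the prior be rising. If $b\ge\mu$, every feasible rule recommends $\mu$ almost surely. If $b<\mu$, the following rule $\pi^*$ is feasible and optimal.
\begin{enumerate}
\item[(i)] After a report $\theta<\alpha$, recommend $\theta+b$.
\item[(ii)] After a report $\theta\in[\alpha,\beta]$, recommend $\alpha+b$.
\item[(iii)] After a report $\theta>\beta$, recommend $x(\theta)+b$ with probability $p(\theta)$, and $\theta$ otherwise.
\end{enumerate}
Its loss is
\[
\cL^*=\int_\alpha^\beta(\theta-\alpha)^2\,dF+\int_\beta^1\big(b^2+bM\big)\,dF-b^2 .
\]
If the prior is strictly rising, every optimal rule induces the same joint law of $(\theta,a)$ as $\pi^*$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:rising}.
\end{proof}

The low types are treated as they would be under delegation. The receiver follows the recommendation $x+b$ because it may have come from a much higher type. The high types bear all the risk. That risk grows at the rate needed to deter exaggeration, so the mediator can reveal them exactly the rest of the time. By uniqueness, no rule with countably many actions is optimal under a strictly rising prior.

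\begin{remark}[Uniform prior]
For $f\equiv1$, the system gives $\beta=\alpha+2b$, $M=2D-3b$ and $\alpha=[2(1-2b)+b\ln(2b)]/3$. The loss is $b(1-b)/3$, in agreement with \citet{GHPS}.
\end{remark}

\subsection{Falling priors}

For falling priors, the covariance inequality applies once the inverse hazard rate is replaced by
\[
\kappa(\theta)=\frac{\int_\theta^1(1-s)^2f(s)\,ds}{(1-\theta)^3f(\theta)},
\]
extended by continuity to $\theta=1$. Let $B(b)=2b\,\E[\theta(1-\theta)]-b^2\,\E(1-\theta)^2$.

\begin{lemma}\label{lem:fall}
Let the prior be falling. Then $\kappa$ is nondecreasing, and every feasible rule satisfies
\begin{equation}\label{fall}
\cL(\pi)=B(b)+2\,\E\big[(1-a+2b)\Cov(\kappa(\theta),\theta\mid a)\big]+L(0)\,\E(1-\theta)^2\ \ge\ B(b).
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:fall}.
\end{proof}

The factor $1-a+2b$ shows that pooling is cheapest at actions near the top. The next rule pools only there.

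\begin{theorem}[Falling priors]\label{thm:falling}
Let the prior be falling and $b<\mu/2$. There is a cutoff $\tau\in(0,1-2b)$ with
\begin{equation}\label{tau}
\int_\tau^1(\theta-\tau-2b)\,dF=\frac{2b}{\tau}\int_0^\tau\theta\,dF,
\end{equation}
and the following rule $\pi^\tau$ is feasible.
\begin{enumerate}
\item[(i)] After a report $\theta<\tau$, recommend $\tau+2b$ with probability $\frac{2b\theta}{\tau(\tau+2b-\theta)}$, and $\theta$ otherwise.
\item[(ii)] After a report $\theta\ge\tau$, recommend $\tau+2b$.
\end{enumerate}
It satisfies
\[
B(b)\le\cL^*\le\cL(\pi^\tau)\le2b\,\E[\theta(1-\theta)]+\frac{4b^{3/2}}{\sqrt{f(1)}} .
\]
In particular, $\cL(\pi^\tau)/\cL^*\to1$ as $b\to0$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:falling}.
\end{proof}

\subsection{Impact of the prior's tilt}

\subsubsection{Tilt and the optimal loss}

For the uniform prior, $B(b)=b(1-b)/3$. The same expression separates the two classes.

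\begin{proposition}\label{prop:B}
Let $b<\mu$. Then $\cL^*\le B(b)$ under a rising prior, and $\cL^*\ge B(b)$ under a falling prior.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:fall}.
\end{proof}

\subsubsection{Tilt and the gain over direct talk}

Let $\cL^{CS}$ be the infimum of the loss over equilibria of one-shot direct talk. Each such equilibrium partitions $[0,1]$ into intervals and takes the conditional mean on each \citep{CS}. For the uniform prior, $\cL^{CS}/\cL^*\to1$ as $b\to0$. A tilt changes this.

\begin{proposition}\label{prop:talk}
Let $f$ be positive and $C^2$ on $[0,1]$. Suppose the prior is strictly rising, or is falling and not uniform. Then $\liminf_{b\to0}\cL^{CS}/\cL^*>1$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:talk}.
\end{proof}

Direct talk pools only neighboring states. Both of our rules make rare but large errors, and a tilt makes such errors the cheaper way to provide incentives.

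\section{Implementation}\label{sec:imp}

\paragraph{With a mediator.} The rule $\pi^*$ can be run as a menu. The sender either names an action in $[b,\alpha+b]$ or picks one of the lotteries in part (iii) of Theorem~\ref{thm:rising}. The mediator announces the resulting action and keeps the sender's choice secret.

\paragraph{Without a mediator.} A \emph{conversation} has finitely or countably many rounds \citep{AH}. In each round, both parties simultaneously send public messages from standard Borel spaces, using behavior strategies. The receiver then acts on the whole transcript. In an equilibrium, each type of the sender behaves optimally, and $a$ is the conditional mean of $\theta$ given the transcript.

\begin{proposition}\label{prop:conv}
Let the prior be strictly rising and $b<\mu$. No equilibrium of any conversation attains $\cL^*$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:conv}.
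\end{proof}

A high type strictly prefers revelation to disguise, so his own messages cannot decide between the two. The receiver's messages cannot decide either, because the public belief already fixes how many high types are needed to make each low recommendation credible.

\section{Extensions}\label{sec:ext}

\subsection{Other biases and priors}

Replacing $\theta$ and $a$ by $1-\theta$ and $1-a$ reverses the bias. Theorem~\ref{thm:rising} therefore also covers a sender who is biased downward and faces, for instance, a decreasing truncated exponential density. Any bounded interval of states reduces to $[0,1]$ by rescaling.

The feasibility of $\pi^*$ does not require a rising prior. Combining it with the argument of \citet{GHPS} settles the affine family.

\begin{proposition}
Let $f(\theta)=r(1-\theta)^{r-1}$ with $r\ge1$, and let $b<\mu$. Then $\pi^*$ is optimal and $\cL^*=r\,b(2\mu-b)/(r+2)$.
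\end{proposition}
\begin{proof}
Here $h=(1-\theta)/r$, so \eqref{cov} reads $(1+2/r)\cL(\pi)=b(2\mu-b)+L(0)$. The rule $\pi^*$ is feasible and has $L(0)=0$ by Appendix~\ref{app:rising}.
\end{proof}

\subsection{Discussion of the assumptions}

We do not solve the problem for every prior. For falling priors, a gap of order $b^{3/2}$ remains between our bounds. Hump-shaped priors, including the normal, belong to neither class. The convexity of $\varphi$ enters only in the proof of Lemma~\ref{lem:mult}, where it ensures that the low and middle types should not be assigned other actions. We do not claim that it is necessary. Proposition~\ref{prop:conv} rules out attainment, and leaves open how closely conversations can approach the optimum.

\section{Conclusion}\label{sec:con}

This paper extends the theory of optimal mediation from the uniform prior to a nonparametric class of priors. The uniform prior has many optimal rules because it is indifferent to where noise is placed. A strictly rising density selects a single rule, which grants low types their ideal actions and disguises high types among them. Under a falling density it is optimal, to first order, to move the noise to the top. In both cases the mediator gains by pooling distant states, which one-shot talk cannot do.

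\newpage
\appendix
\renewcommand{\thesection}{A.\arabic{section}}
\section*{Appendices}

\section{Proof of Lemma \ref{lem:bound}}\label{app:bound}

Obedience gives $\E[\gamma(a)(a-\theta)]=0$. By \eqref{env}, $L$ is Lipschitz with $L'=-2(y-\theta-b)$ almost everywhere. Hence
\[
\E\,\ell=\int_0^1\big[(f+\Lambda')L+\Lambda L'\big]\,d\theta=\E L-\Lambda(0)L(0),
\]
which is \eqref{ident}. The remaining claims follow from $\Lambda(0)L(0)\ge0$. For \eqref{cov}, use $\E h=\mu$ and $\E[h(\theta)(\theta-a)\mid a]=\Cov(h(\theta),\theta\mid a)$. \qed

\section{Proof of Lemma \ref{lem:match}}\label{app:match}

\paragraph{Existence.} The function $\E[\theta-\alpha\mid\theta\ge\alpha]$ is continuous in $\alpha$, equals $\mu>b$ at $0$, and tends to $0$ at $1$. Let $\bar\alpha>0$ be the first point at which it equals $b$. For $\alpha\in[0,\bar\alpha]$, equation \eqref{pool} has a unique solution $\beta(\alpha)\in(\alpha+b,1]$. This solution is continuous in $\alpha$ and equals $1$ only at $\bar\alpha$.

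Put $q=F(x)$, and extend $F^{-1}$ by $F^{-1}(q)=0$ for $q\le0$. On $[\beta(\alpha),1]$, solve
\[
q'=-\frac{Mf(t)}{D},\qquad M'=2+\frac{2M}{D},\qquad D=t+b-F^{-1}(q),
\]
from the initial values in \eqref{ode}. Along a solution, $M>0$, $q$ is strictly decreasing, and $D>2b$. Thus the solution is bounded and extends to $t=1$.

The vector field is continuous, and it is locally Lipschitz in $(q,M)$ on $\{q>0\}$ and on $\{q\le0\}$. Since $q$ is strictly decreasing, the solution is unique. It therefore depends continuously on $\alpha$. We have $q(1)<0$ when $\alpha=0$, and $q(1)=F(\bar\alpha)>0$ when $\alpha=\bar\alpha$. Some $\alpha\in(0,\bar\alpha)$ gives $q(1)=0$.

\paragraph{Monotonicity.} Write $\xi=-x'>0$ on $[\beta,1)$. From $M=\nu D$ and $D'=1+\xi$,
\begin{equation}\label{nu}
D\nu'=2+\nu-\nu\xi,\qquad \nu(\beta)=\frac{\beta-\alpha-b}{b}.
\end{equation}
Let $e=t-b\nu-x-b$, so that $e(\beta)=0$. By \eqref{nu},
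\[
D\,(t-b\nu)'=e+b\nu\xi,\qquad De'=e+b\nu\xi+D\xi .
\]
The second equation gives $e>0$ on $(\beta,1]$, and the first then shows that $t-b\nu$ is increasing. Finally, $p=b\nu/(b\nu+e)\in(0,1)$. \qed

\section{Proof of Lemma \ref{lem:mult}}\label{app:mult}

Let $\rho(t)=f(t)/f(x(t))$, so that $\xi=\nu\rho$. The function $\rho$ is nondecreasing and at least $1$. A subscript $\beta$ denotes a value at $t=\beta$.

Let $\E^*$ denote expectation for a variable $s$ on $[\alpha,\beta]$ with density proportional to $(s-\alpha)f(s)$, and put $s^*=\E^*s$. By \eqref{pool}, $s^*-\alpha=\E[(\theta-\alpha)^2\mid\alpha\le\theta\le\beta]/b$. Hence
\[
\alpha+b<s^*<\beta .
\]

\paragraph{Step 1: Weights for the high types.} On $[\beta,1]$, define $k$ and $w$ by
\begin{equation}\label{dual}
\begin{gathered}
k'=w-1-\varphi k,\qquad Dw'=2+2\varphi k-3w,\\
(\beta-\alpha+b)\,w_\beta=2b\,(1+k_\beta\,\E^*\varphi),\qquad k(1)=0 .
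\end{gathered}
\end{equation}
The first equation says that $w=1+(kf)'/f$, as required.

To see that a solution exists, consider the homogeneous system $(kf)'=wf$, $Dw'=2\varphi k-3w$. Start it from $k_\beta=1$ and $w_\beta=2b\,\E^*\varphi/(\beta-\alpha+b)\ge0$. Then $w$ stays nonnegative and $kf$ does not decrease, so $k(1)>0$. In \eqref{dual}, $k(1)$ is therefore a strictly increasing affine function of $k_\beta$, and exactly one $k_\beta$ makes it zero.

We claim that $k>0$ on $[\beta,1)$ and $w>0$ on $[\beta,1]$. Rewrite the system as
\[
(-kf)'=(1-w)f,\qquad D(1-w)'=1+2\varphi\cdot(-k)-3(1-w).
\]
If $k\le0$ and $w\le1$ at some point below $1$, these equations make both inequalities strict at all later points, contradicting $k(1)=0$. Now $k_\beta\le0$ would give $w_\beta<1$, because $\beta-\alpha>b$. So $k_\beta>0$ and $w_\beta>0$. At a first zero of $k$ below $1$ we would have $k'\le0$, hence $w\le1$, which is again impossible. Since $k\ge0$, the equation for $w$ keeps $w$ positive.

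Define
\[
S=\tfrac32w-1-\varphi k,\qquad Z=\tfrac12\varphi w-\varphi'k\ge0 .
\]
Direct differentiation gives
\begin{equation}\label{S}
Dw'=-2S,\qquad k'=S-\tfrac12w,\qquad S'=-\Big(\frac3D+\varphi\Big)S+Z .
\end{equation}

\paragraph{Step 2: Estimates on the pool.} For $s\in[\alpha,\beta]$, let
\[
k_0(s)=k_\beta+\tfrac12w_\beta(\beta-s),\qquad \Sigma(s)=1-\tfrac32w_\beta+\varphi(s)k_0(s).
\]
Both $\varphi$ and $k_0$ are nonnegative, nonincreasing and convex, so $\Sigma$ is convex. Also $\Sigma(\beta)=-S_\beta$ and $\Sigma'(\beta)=-Z_\beta$.

Integration by parts and \eqref{pool} give $\E^*[\varphi(s)(\beta-s)]=2-(\beta-\alpha)/b$. The condition at $\beta$ in \eqref{dual} is therefore equivalent to $\E^*\Sigma=0$. Taking expectations in $\Sigma(s)\ge-S_\beta+Z_\beta(\beta-s)$ yields
\begin{equation}\label{Zstar}
Z^*:=\frac{S_\beta}{\beta-s^*}\ge Z_\beta\ge0 .
\end{equation}
In particular $S_\beta\ge0$. By \eqref{S}, $S\ge0$ on $[\beta,1]$, and $w$ is nonincreasing. If the prior is strictly rising, then $\varphi>0$ on $(0,1)$, so $Z^*>0$ and $S>0$.

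The function $\widehat\Sigma(s)=\Sigma(s)-Z^*(s^*-s)$ is convex, vanishes at $\beta$, and has $\E^*\widehat\Sigma=0$. It is thus either identically zero, or first positive and then nonpositive. Consequently $\widehat\Sigma(\alpha)\ge0$, and $\int_\alpha^\theta(s-\alpha)\widehat\Sigma f\,ds\ge0$ for all $\theta\in[\alpha,\beta]$. Put
\[
\Gamma=\frac{Z^*}{2\rho_\beta^{1/3}},\qquad R(\theta)=\int_\alpha^\theta(s-\alpha)\Sigma(s)f(s)\,ds .
\]
We claim that
\begin{equation}\label{margins}
\Sigma(\alpha)\ge2b\Gamma,\qquad \frac{R(\theta)}{(\theta-\alpha)^2f(\theta)}\ge\Gamma\,(\alpha+b-\theta)^+\quad\text{for }\alpha<\theta<\beta,
\end{equation}
with strict inequalities if $Z^*>0$.

The first inequality follows from $\Sigma(\alpha)\ge Z^*(s^*-\alpha)$. For the second, we have
\[
R(\theta)\ge Z^*\int_\alpha^\theta(s-\alpha)(s^*-s)f(s)\,ds .
\]
The integral is positive on $(\alpha,\beta)$, which settles the case $\theta\ge\alpha+b$. For $\theta<\alpha+b$, it exceeds $(\alpha+b-\theta)\int_\alpha^\theta(s-\alpha)f\,ds$. Log-concavity and monotonicity of $f$ give $f(\alpha+v(\theta-\alpha))\ge f(\theta)\rho_\beta^{-(1-v)}$ for $v\in[0,1]$. Jensen's inequality gives $\int_0^1 2v\,\rho_\beta^{-(1-v)}\,dv\ge\rho_\beta^{-1/3}$. Thus
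\[
\int_\alpha^\theta(s-\alpha)f\,ds\ge\tfrac12(\theta-\alpha)^2f(\theta)\,\rho_\beta^{-1/3},
\]
and \eqref{margins} follows.

\paragraph{Step 3: A curvature bound.} We show that
\begin{equation}\label{curv}
S\le\Gamma D\xi\qquad\text{on }[\beta,1).
\end{equation}

First, $\xi\ge1$. Equation \eqref{pool} says that $\int_\alpha^{\alpha+b}(\alpha+b-s)f\,ds=\int_{\alpha+b}^\beta(s-\alpha-b)f\,ds$. Hence $f(\alpha)b^2\le f(\beta)(\beta-\alpha-b)^2$, that is, $\nu_\beta^2\rho_\beta\ge1$. So $\xi_\beta^2\ge\rho_\beta\ge1$. Since $\rho'\ge0$, \eqref{nu} gives
\[
D\xi'\ge2\rho+\xi-\xi^2,\qquad\text{and therefore}\qquad (D\xi)'\ge2\xi+2\rho .
\]
The first inequality makes $\xi'$ positive whenever $\xi=1$, so $\xi\ge1$ throughout.

Second, $Z\le2Z_\beta$. Since $k'\le w\le w_\beta$, we have $k(t)\le k_\beta+w_\beta(t-\beta)$. Convexity of $\varphi$ gives $-\varphi'(t)\le-\varphi'(\beta)$ and $-\varphi'(t)(t-\beta)\le\varphi(\beta)-\varphi(t)$. Thus
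\[
Z(t)\le\tfrac12\varphi(t)w_\beta-\varphi'(\beta)k_\beta+w_\beta\big(\varphi(\beta)-\varphi(t)\big)\le2Z_\beta .
\]
Using \eqref{Zstar} and $3\rho_\beta^{1/3}\le2+\rho_\beta$, we obtain $Z\le4\Gamma\rho_\beta^{1/3}\le\Gamma(5\xi+2\rho)$.

Now let $G=\Gamma D\xi-S$. Since $D_\beta>2b$ and $b\nu_\beta>\beta-s^*$,
\[
\Gamma D_\beta\xi_\beta\ge2\Gamma\rho_\beta(\beta-s^*)\ge Z^*(\beta-s^*)=S_\beta ,
\]
so $G_\beta\ge0$. By \eqref{S} and $\varphi S\ge0$,
\[
G'\ge\Gamma(2\xi+2\rho)+\frac{3S}{D}-Z=\Gamma(5\xi+2\rho)-Z-\frac{3G}{D}\ge-\frac{3G}{D}.
\]
Hence $G\ge0$, which is \eqref{curv}.

\paragraph{Step 4: The obedience multiplier.} For $t\in[\beta,1]$, define the affine function
\[
T_t(z)=k(t)+bw(t)+\tfrac12w(t)(t-z).
\]
By \eqref{S},
\begin{equation}\label{dT}
\frac{\partial}{\partial t}T_t(z)=\frac{S(t)}{D(t)}\big(z-x(t)-b\big).
\end{equation}
Let $\widehat\gamma(z)=\min_tT_t(z)$ for $z\in[0,1]$. By \eqref{dT}, the minimum is attained at $t(z)$, where $t(z)=1$ for $z\le b$, $t(z)=x^{-1}(z-b)$ for $b\le z\le\alpha+b$, and $t(z)=\beta$ for $z\ge\alpha+b$.

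The function $\widehat\gamma$ is concave and has the continuous supergradient $-w(t(z))/2$, so it is $C^1$. It is affine on either side of $(b,\alpha+b)$. On that interval, $\widehat\gamma''=-S/(D\xi)$, evaluated at $t(z)$. By \eqref{curv},
\begin{equation}\label{gam}
-\tfrac12w_\beta\le\widehat\gamma'<0,\qquad \widehat\gamma'\text{ is nonincreasing and $\Gamma$-Lipschitz.}
\end{equation}
Define
\[
\gamma(z)=\widehat\gamma(z)\quad\text{for }z\le\beta,\qquad \gamma(z)=T_z(z)\quad\text{for }z\ge\beta .
\]
Then $\gamma$ is bounded and $\gamma\ge\widehat\gamma$.

\paragraph{Step 5: Weights for the low and middle types.} Extend $k$ by
\[
k(\theta)=
\begin{cases}
\widehat\gamma(\theta+b)+b\,\widehat\gamma'(\theta+b), & 0\le\theta\le\alpha,\\[4pt]
k_0(\theta)-\dfrac{R(\theta)}{(\theta-\alpha)f(\theta)}, & \alpha<\theta\le\beta .
\end{cases}
\]
Both formulas give $k_0(\alpha)$ at $\alpha$. The second gives $k_\beta$ at $\beta$, because $R(\beta)=0$. By \eqref{gam}, $k$ is Lipschitz and decreasing on $[0,\alpha]$, so $k\ge k_0(\alpha)>0$ there. The density is absolutely continuous, being monotone, continuous, and $C^1$ on $(0,1]$. Thus $(\Lambda,\gamma)$ with $\Lambda=kf$ is admissible.

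For $0<\theta<\alpha$, \eqref{gam} and $\varphi(\theta)\ge\varphi(\alpha)$ give
\[
w(\theta)=1+k'+\varphi k\ge1-\tfrac12w_\beta-b\Gamma+\varphi(\alpha)k_0(\alpha)=w_\beta+\Sigma(\alpha)-b\Gamma .
\]
For $\alpha<\theta<\beta$, the identity $(k_0f)'=(\Sigma-1+w_\beta)f$ gives
\[
w(\theta)=w_\beta+\frac{R(\theta)}{(\theta-\alpha)^2f(\theta)} .
\]
Let $c=\min\{\theta,\alpha\}+b$. By \eqref{margins}, in both cases
\begin{equation}\label{wlow}
w(\theta)\ge w_\beta+\Gamma(c-\theta)^+,
\end{equation}
and the inequality is strict if the prior is strictly rising. In both cases we also have the first-order condition
\begin{equation}\label{foc}
w(\theta)(c-\theta-b)-k(\theta)+\widehat\gamma(c)+\widehat\gamma'(c)(c-\theta)=0 .
\end{equation}
For low types this is the definition of $k$. For middle types, substitute $\widehat\gamma(c)=k_0(\alpha)+bw_\beta/2$ and $\widehat\gamma'(c)=-w_\beta/2$. Then \eqref{foc} becomes $k=k_0-(w-w_\beta)(\theta-\alpha)$, which holds by construction.

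\paragraph{Step 6: Pointwise minimization.} Take a low or middle type $\theta$. Replacing $\gamma$ by $\widehat\gamma$ changes $\ell(\theta,z)$ only for $z>\beta>\theta$, and can only lower it there. Let
\[
J(z)=\widehat\gamma(c)+\widehat\gamma'(c)(z-c)-\widehat\gamma(z).
\]
Expanding \eqref{virt} around $c$ and using \eqref{foc},
\[
\ell(\theta,z)-\ell(\theta,c)\ge\big(w(\theta)+2\widehat\gamma'(c)\big)(z-c)^2-2(z-\theta)J(z).
\]
By \eqref{gam},
\[
0\le J(z)\le\tfrac12\Gamma(z-c)^2,\qquad 2(z-c)J(z)\le\big(w_\beta+2\widehat\gamma'(c)\big)(z-c)^2 .
\]
The last inequality follows from the lower bound on $\widehat\gamma'$ when $z\ge c$, and from the signs of its two sides when $z<c$. Writing $z-\theta=(z-c)+(c-\theta)$, we obtain
\[
\ell(\theta,z)-\ell(\theta,c)\ge\big[w(\theta)-w_\beta-\Gamma(c-\theta)^+\big](z-c)^2 .
\]
Together with \eqref{wlow}, this proves (i) and (ii), including uniqueness of the minimizer under a strictly rising prior.

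For a high type $t\in(\beta,1)$, expanding \eqref{virt} gives
\[
\ell(t,z)=b^2w(t)+2bk(t)+2(z-t)\big(\gamma(z)-T_t(z)\big).
\]
If $z\le\beta$, both factors in the last term are nonpositive. If $z>\beta$, then $T_t(z)$ is nondecreasing in $t$ by \eqref{dT}, so $(z-t)(T_z(z)-T_t(z))\ge0$. The last term is thus nonnegative, and it vanishes at $z=t$ and at $z=x(t)+b$. When $S>0$, \eqref{dT} shows that it vanishes nowhere else. This proves (iii). \qed

\section{Proof of Theorem \ref{thm:rising}}\label{app:rising}

\paragraph{Large bias.} Let $b\ge\mu$. With $\Lambda=1-F$ and $\gamma=0$, \eqref{ident} reads
\[
\cL+b^2=L(0)+2b\mu+\E\theta^2-2\,\E[h(\theta)y(\theta)] .
\]
Since $h$ is nonincreasing and $y$ is nondecreasing, their covariance is nonpositive, so $\E[hy]\le\mu^2$. Also $y(0)\le\E y=\mu\le b$, so $L(0)\ge(b-\mu)^2$. Hence $\cL\ge\Var\theta$. Obedience gives $\cL=\Var\theta-\Var a$, so $a=\mu$ almost surely.

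\paragraph{Feasibility.} Let $b<\mu$. This part uses only Lemma~\ref{lem:match}. Under $\pi^*$,
\[
(y,L)=
\begin{cases}
(\theta+b,\ 0), & \theta<\alpha,\\
(\alpha+b,\ (\theta-\alpha)^2), & \alpha\le\theta\le\beta,\\
(\theta-b\nu,\ b^2+bM), & \theta>\beta .
\end{cases}
\]
The last line uses $L=b^2+p\,[(\theta-x)^2-b^2]=b^2+b\nu D$. Both functions are continuous, and $y$ is nondecreasing. On each piece $L'=-2(y-\theta-b)$; on the last piece this is the equation $M'=2+2\nu$. So \eqref{env} holds and $\pi^*$ is truthful.

Recommendations above $\beta$ reveal the state, and the recommendation $\alpha+b$ is obedient by \eqref{pool}. For the rest, let $\psi$ be a bounded Borel function on $[0,\alpha)$. By \eqref{prob} and \eqref{ode},
\begin{equation}\label{obed}
\E\big[\psi(a-b)(\theta-a);\,a<\alpha+b\big]=-b\int_0^\alpha\psi\,dF+\int_\beta^1\psi(x(t))\,p(t)\big(t-x(t)-b\big)\,dF(t)=0 .
\end{equation}

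\paragraph{Optimality.} The rule has $L(0)=0$ and selects the minimizers in Lemma~\ref{lem:mult}. It is optimal by Lemma~\ref{lem:bound}, and its loss is $\E L-b^2$.

\paragraph{Uniqueness.} Let the prior be strictly rising. By Lemmas~\ref{lem:bound} and~\ref{lem:mult}, any optimal rule has the form of $\pi^*$ for almost every type, with some probability $\widetilde p$ in place of $p$. Obedience requires \eqref{obed} with $\widetilde p$ for every $\psi$. Since $x$ is injective, $\widetilde p=p$ almost everywhere. \qed

\section{Proofs of Lemma \ref{lem:fall} and Proposition \ref{prop:B}}\label{app:fall}

\paragraph{Monotonicity.} With $\theta_u=1-u(1-\theta)\ge\theta$, we have $\kappa(\theta)=\int_0^1u^2f(\theta_u)/f(\theta)\,du$. Moreover,
\[
\frac{\partial}{\partial\theta}\ln\frac{f(\theta_u)}{f(\theta)}=\frac{(1-\theta_u)\varphi(\theta_u)-(1-\theta)\varphi(\theta)}{1-\theta}.
\]
Thus $\kappa$ is nondecreasing under a falling prior. Under a rising prior, $(1-\theta)\varphi$ is nonincreasing, and so is $\kappa$.

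\paragraph{The identity.} Take $\Lambda(\theta)=(1-\theta)^{-2}\int_\theta^1(1-s)^2f(s)\,ds$ and $\gamma(a)=(1-a+2b)\kappa(a)$. Then $k=(1-\theta)\kappa$ and $w=2\kappa$. Substitution in \eqref{virt} gives
\begin{equation}\label{lfall}
\ell(\theta,a)=2bk(\theta)+b^2w(\theta)+2(1-a+2b)(a-\theta)\big(\kappa(a)-\kappa(\theta)\big).
\end{equation}
Fubini's theorem gives $\E k=\E[\theta(1-\theta)]$. Also $\Lambda(0)=\E(1-\theta)^2$ and $\E w=1-\Lambda(0)$. By obedience, the conditional mean of $(a-\theta)(\kappa(a)-\kappa(\theta))$ given $a$ is $\Cov(\kappa(\theta),\theta\mid a)$. It is nonnegative under a falling prior, so \eqref{ident} yields \eqref{fall}.

\paragraph{Rising priors.} Use the same $\Lambda$, and set $\gamma=0$ on $[0,b)$ so that $\gamma$ is bounded. The rule $\pi^*$ recommends only actions $a\ge b$, for which \eqref{lfall} still holds. The last term of \eqref{lfall} is now nonpositive, and $L(0)=0$. Hence $\cL^*\le B(b)$. \qed

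\section{Proof of Theorem \ref{thm:falling}}\label{app:falling}

\paragraph{Feasibility.} The left side of \eqref{tau} minus the right side tends to $\mu-2b>0$ as $\tau\to0$, and is negative at $\tau=1-2b$. So a solution exists. Under $\pi^\tau$,
\[
(y,L)=
\begin{cases}
\big(\theta+2b\theta/\tau,\ \ b^2+2b\theta(1-\theta/\tau)\big), & \theta<\tau,\\
\big(\tau+2b,\ \ (\theta-\tau-b)^2\big), & \theta\ge\tau .
\end{cases}
\]
These functions are continuous, $y$ is nondecreasing, and \eqref{env} holds. Recommendations below $\tau$ reveal the state, and \eqref{tau} is obedience at $\tau+2b$.

\paragraph{Loss.} By \eqref{tau}, $\int_\tau^1(\theta-\tau)\,dF\le2b$. Since $f\ge f(1)$, it follows that $1-\tau\le2\sqrt{b/f(1)}$. Therefore
\[
\cL(\pi^\tau)=\E L-b^2\le2b\,\E[\theta(1-\theta)]+\int_\tau^1(\theta-\tau)^2\,dF\le2b\,\E[\theta(1-\theta)]+\frac{4b^{3/2}}{\sqrt{f(1)}} .
\]
The lower bound is Lemma~\ref{lem:fall}. \qed

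\section{Proof of Proposition \ref{prop:talk}}\label{app:talk}

Let $k(\theta)=\frac13f(\theta)^{-1/3}\int_\theta^1f^{1/3}$ and $\Lambda=kf$. Then $k\in C^2$, $3k'=-1-\varphi k$, and $w=-2k'$. Take $\gamma=k+bw$, and put
\[
N(\theta,a)=k(a)-k(\theta)-k'(\theta)(a-\theta).
\]
Then $\ell=2bk(\theta)+b^2w(\theta)+2(a-\theta)N+2b(a-\theta)(w(a)-w(\theta))$. Since $w$ is Lipschitz, every feasible rule satisfies
\begin{equation}\label{local}
\cL=2b\,\E k+\Lambda(0)\big(L(0)-b^2\big)+2\,\E[(a-\theta)N]+O(b\cL),
\end{equation}
with a constant that depends only on $f$. We show that $\liminf\cL^{CS}/b\ge2\,\E k>\limsup\cL^*/b$.

\paragraph{Direct talk.} It suffices to consider a sequence of equilibria with $\cL=O(b)$. If the longest interval has length $\delta$, then $\cL\ge\delta^3\min f/12$, so $\delta\to0$. As $N=O((a-\theta)^2)$, the term $\E[(a-\theta)N]$ is $O(\delta\cL)=o(b)$. By \eqref{local}, $\cL\ge2b\,\E k-o(b)$.

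\paragraph{Falling priors.} Let $\widetilde k=(1-\theta)\kappa$. Theorem~\ref{thm:falling} gives $\cL^*/b\to2\,\E\widetilde k$. From Appendix~\ref{app:fall}, $1+\widetilde k'+\varphi\widetilde k=2\kappa$. Hence $1+3\widetilde k'+\varphi\widetilde k=2(1-\theta)\kappa'$, and
\[
\big(f^{1/3}(k-\widetilde k)\big)'=-\tfrac23f^{1/3}(1-\theta)\kappa'\le0 .
\]
Both $k$ and $\widetilde k$ vanish at $1$, so $\E k>\E\widetilde k$ unless $\kappa$ is constant. A constant $\kappa$ makes $(1-\theta)\varphi$ constant, hence zero, and then the prior is uniform.

\paragraph{Strictly rising priors.} Here $k'<0$ and $3k''=-\varphi'k-\varphi k'>0$ on $(0,1)$. So $N\ge0$, and by compactness $N\ge\eta>0$ whenever $|a-\theta|\ge1/5$.

Apply \eqref{local} to $\pi^*$ with $b\le1/10$. We have $L(0)=0$, and $\cL^*=O(b)$ by Proposition~\ref{prop:B}. Monotonicity of $f$ and \eqref{pool} give $\beta-\alpha\le2b$. Low and middle types therefore contribute $O(b^3)$ to $\E[(a-\theta)N]$. High types contribute nonpositively, since $a\le\theta$ for them.

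The inequality $\xi\ge1$ gives $\alpha\ge1-\beta$, so $\alpha\ge2/5$. A high type $t$ with $x(t)\le1/5$ thus has $t-x(t)-b\ge1/5$. By \eqref{prob} and \eqref{ode}, these types contribute at most
\[
-\eta\int_{\{x(t)\le1/5\}}b\,\nu(t)\,dF(t)=-\eta\,b\,F(1/5).
\]
Hence $\limsup\cL^*/b\le2\,\E k-2\eta F(1/5)$. \qed

\section{Proof of Proposition \ref{prop:conv}}\label{app:conv}

Suppose an equilibrium attains $\cL^*$. It induces a feasible rule, so by Theorem~\ref{thm:rising} the law of $(\theta,a)$ is that of $\pi^*$. Let $H_n$ be the transcript after $n$ rounds, and let $m_n$ be the sender's message in round $n$. Let $I$ be the indicator of the event $\{\theta>\beta,\ a=x(\theta)+b\}$, and define
\[
P_n=\E[I\mid\theta,H_n],\qquad \widetilde P_n=\E[I\mid\theta,H_{n-1},m_n].
\]

\paragraph{The sender's message.} Given $(\theta,H_{n-1},m_n)$ with $\theta>\beta$, the sender's expected loss is $b^2+\widetilde P_n[(\theta-x(\theta))^2-b^2]$. This is strictly increasing in $\widetilde P_n$. Suppose $\widetilde P_n\ne P_{n-1}$ with positive probability. Then the sender gains by conditioning the law of $m_n$ on $\{\widetilde P_n<P_{n-1}\}$ wherever that event has positive conditional probability. Hence $\widetilde P_n=P_{n-1}$ almost surely.

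\paragraph{The receiver's message.} Let $Y$ be a bounded function of $H_n$, and let $\psi$ be a bounded Borel function on $[0,\alpha)$. Since $a$ is the mean of $\theta$ given the whole transcript, $\E[Y\psi(a-b)(\theta-a);\,a<\alpha+b]=0$. Equivalently,
\begin{equation}\label{pub}
\E\big[Y\,\psi(x(\theta))\,(\theta-x(\theta)-b)\,I\big]=b\,\E\big[Y\psi(\theta);\,\theta<\alpha\big].
\end{equation}
Given $H_{n-1}$, the receiver's message is independent of $(\theta,m_n)$. So $\overline Y=\E[Y\mid\theta,H_{n-1},m_n]$ is a function of $(H_{n-1},m_n)$ alone. Thus \eqref{pub} also holds for $\overline Y$, and its right side is the same for $Y$ and $\overline Y$.

Every bounded Borel function $\chi$ on $(\beta,1]$ has the form $\psi(x(\theta))(\theta-x(\theta)-b)$. Hence
\[
\E[Y\chi I]=\E[\overline Y\chi I]=\E[\overline Y\chi\widetilde P_n]=\E[Y\chi\widetilde P_n],
\]
which gives $P_n=\widetilde P_n$.

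\paragraph{Contradiction.} It follows that $P_n=P_0=p(\theta)$ on $\{\theta>\beta\}$ for every $n$. By martingale convergence, $P_n\to I\in\{0,1\}$ almost surely. This contradicts \eqref{prob}. \qed

\end{document}
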